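\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title[The Cameron--Deza--Frankl problem]{Blichfeldt's Bound and the Cameron--Deza--Frankl Problem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $F\subset S_n$ is $L$-intersecting if the number of points on which any two distinct members agree belongs to $L$. In 1904, Blichfeldt showed that an $L$-intersecting \emph{group} has at most $\prod_{\ell\in L}(n-\ell)$ elements. We prove this bound for \emph{arbitrary families}, whenever $L$ has bounded gaps and $n$ is large. Without a condition on the gaps, the bound is false. We also find all cases of equality and prove a stability version. In particular, for fixed $m$ and large $r$, a family in $S_{rm}$ in which all intersection sizes are divisible by $m$ has at most $m^r r!$ members. This solves a problem of Cameron, Deza and Frankl (J.~Algebra, 1987). The case $m=2$ is the Eventown problem for permutations, where the best earlier bound, due to Banerjee, Dewan and Mishra (2026), was larger by a factor of $e^{n/2+o(n)}$. The proof uses spreadness and an induction that needs no base case.
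\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous work}

A family of sets is \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct members $A,B$. We identify a permutation $\sigma\in S_n$ with the set $\{(i,\sigma(i)):i\in[n]\}$, so that $|\sigma\cap\tau|$ counts the points on which $\sigma$ and $\tau$ agree. A family is \emph{$t$-intersecting} if all its intersections have size at least $t$.

\medskip\noindent\textbf{Families of sets.}
Deza, Erd\H{o}s and Frankl~\cite{DEF} proved that an $L$-intersecting family of $k$-subsets of $[n]$ has at most $\prod_{\ell\in L}\frac{n-\ell}{k-\ell}$ members, provided that $n$ is exponentially large in $k$. Divisibility conditions form an important special case. By the Eventown theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, a family of even subsets of $[n]$ with even intersections has at most $2^{\lfloor n/2\rfloor}$ members, a bound attained by the unions of disjoint pairs. Uniform versions appear in~\cite{FT,CP}. For larger moduli, Frankl and Odlyzko~\cite{FO} showed that unions of disjoint blocks need not be optimal.

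\medskip\noindent\textbf{Families of permutations.}
Two choices of $L$ have received most of the attention. Deza and Frankl~\cite{DF} conjectured that a $t$-intersecting family in $S_n$ has size at most $(n-t)!$ for $n\ge n_0(t)$. Ellis, Friedgut and Pilpel~\cite{EFP} proved this, and Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} recently found the maximum for all $t$ and large $n$. Ellis~\cite{Ell} conjectured that the bound $(n-t)!$ persists if only the intersection size $t-1$ is forbidden. This was established, in increasing ranges of $t$, by Ellis and Lifshitz~\cite{EL}, by Kupavskii and Zakharov~\cite{KZ}, and by Keller, Lifshitz and Sheinfeld~\cite{KLS}, who reached $t\le cn/\log n$.

The last of these papers also points out a parity obstruction near $t=n/2$. For even $n$, the $2^{n/2}(n/2)!$ permutations that preserve a partition of $[n]$ into pairs avoid \emph{every} odd intersection size. So do the fixed-point-free involutions, whose number is smaller only by a factor of order $\sqrt n$.

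\medskip\noindent\textbf{General sets of intersection sizes.}
For groups, there is a bound that covers all $L$. Blichfeldt~\cite{Bli} proved in 1904 that the order of an $L$-intersecting subgroup of $S_n$ divides
\[
B(n,L):=\prod_{\ell\in L}(n-\ell).
\]
The resulting inequality was rediscovered by Kiyota~\cite{Kiy}, following a conjecture of Bannai and Deza. Groups that attain it are called \emph{sharp} (see~\cite{IK}). Cameron, Deza and Frankl~\cite{CDF} studied the corresponding questions for families that are not groups. For these the inequality can fail: the $\binom n2$ transpositions are $\{n-4,n-3\}$-intersecting, while $B(n,\{n-4,n-3\})=12$.

In~\cite[Problem~5.12]{CDF} (see also~\cite{BDM}), they asked whether the bound holds for $n=rm$ and $L=\{0,m,\ldots,(r-1)m\}$ when $r$ is large. In this case $B(n,L)=m^rr!$ is the order of the wreath product $\mathbb Z_m\wr S_r$. For $m=2$, the question is whether the pair-preserving family is the largest family with no odd intersection. A general theorem of~\cite{CDF} gives this up to a factor of $8^{n/2+o(n)}$, and Banerjee, Dewan and Mishra~\cite{BDM} recently reduced the factor to $e^{n/2+o(n)}$.

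\subsection{Our results}

We call $L\subset\{0,\ldots,n-2\}$ \emph{$g$-dense} if among any $g$ consecutive elements of $\{0,\ldots,n-1\}$, at least one lies in $L$. (The value $n-1$ is left out of $L$ because it is never an intersection size.) We call $L$ \emph{standard with step $m$} if
\[
\{n-\ell:\ell\in L\}=\{am,(a+1)m,\ldots,rm\}
\]
for some $r$, where either $m\ge2$ and $a\in\{1,2\}$, or $m=1$ and $a\in\{2,3\}$. Our main theorem says that for dense $L$, Blichfeldt's bound does not require a group.

\begin{thm}\label{thm:main}
For every $g\ge2$ there is $n_0$ with the following property. If $n\ge n_0$, the set $L\subset\{0,\ldots,n-2\}$ is $g$-dense, and $F\subset S_n$ is $L$-intersecting, then
\[
|F|\le\prod_{\ell\in L}(n-\ell).
\]
If $L$ is standard, the bound is attained. If $L$ is not standard, then $|F|\le\frac12B(n,L)$.
\end{thm}

The threshold $n_0$ does not depend on $L$, and $L$ need not be periodic. The transpositions show that some condition on the gaps is necessary. The constant $\frac12$ is best possible, as one sees from $\mathbb Z_3\wr S_r$ with $n=3r$ and $L=\{0,3,\ldots,n-3\}\cup\{n-2\}$.

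The case $L=\{t,\ldots,n-2\}$ recovers the Deza--Frankl conjecture. When a single value is forbidden, $B(n,L)$ is far from the truth, so Theorem~\ref{thm:main} complements the results of~\cite{EL,KZ,KLS} and does not imply them.

\medskip\noindent\textbf{Stability version.}
Split $[rm]$ into blocks of size $m$ in two ways, $R_1,\ldots,R_r$ and $R'_1,\ldots,R'_r$. For each pair $(i,j)$, choose $m$ bijections $R_i\to R'_j$, no two of which agree at any point. (This is the same as a Latin square of order $m$.) The associated \emph{wreath family} with block size $m$ consists of the permutations whose restriction to each $R_i$ is one of the chosen bijections. It has $m^rr!$ members, and all its intersection sizes are divisible by $m$. For $m=1$ it is $S_r$.

\begin{thm}\label{thm:stability}
In the setting of Theorem~\ref{thm:main}, suppose that
\[
|F|\ge\Big(1-\frac1{40gn}\Big)B(n,L),
\]
so that $L$ is standard with some step $m$. Then all members of $F$ agree on a common set of $\min L$ points. After these points and their images are deleted, $F$ is contained in a wreath family with block size $m$.
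\end{thm}

The list of all extremal families follows at once; see the end of Section~\ref{sec:main}. For $m\ge2$, the order $1/n$ in Theorem~\ref{thm:stability} cannot be improved. To see this, take a wreath family in $S_n$ and a bijection $\rho:R_1\cup R_2\to R'_1\cup R'_2$ that does not map blocks to blocks. Delete the members that meet $\rho$, which form at most a $2m/n$ fraction of the family. Then add one permutation that extends $\rho$ by chosen bijections. All intersection sizes remain divisible by $m$. For large $n$ the surviving members determine the blocks, so the new family lies in no wreath family with block size $m$.

\medskip\noindent\textbf{The divisible case.}
Taking $g=m$, we obtain a positive answer to the question of Cameron, Deza and Frankl for every modulus.

\begin{cor}\label{cor:CDF}
Let $m\ge2$, $n\ge n_0(m)$ and $r=\lfloor n/m\rfloor$. If $F\subset S_n$ satisfies $|\sigma\cap\tau|\equiv n\pmod m$ for all $\sigma,\tau\in F$, then $|F|\le m^rr!$. When $n=rm$, equality holds exactly for the wreath families with block size $m$.

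In particular, for large even $n$, the maximum size of a family in $S_n$ with no odd intersection is $2^{n/2}(n/2)!$.
\end{cor}

\subsection{Our techniques}

The bounds of~\cite{CDF,BDM} come from the representation theory of $S_n$. Our proof is combinatorial, and the only outside result it uses is the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. The families we consider have size about $(n!)^{1/m}$, so comparing their restrictions with those of $S_n$ gives little. We compare them instead with the unknown optimum of the same problem on fewer points.

This gives a recursion that holds only for large $n$ and has no base case. We get around this by showing that a step of the recursion either loses a factor of $1-\Omega(1/n)$ or forces a rigid structure. Since the harmonic series diverges, the second alternative must eventually occur.

\subsection{Proof overview}

We fix the set $D$ of allowed Hamming distances $n-\ell$, since distances are unchanged by restrictions. Let $c_k$ be the ratio between the optimum in $S_k$ and Blichfeldt's bound. There are three steps.
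\begin{enumerate}
\item \emph{The bound holds up to a constant.} If $k\in D$, averaging gives $c_k\le c_{k-1}$. If $k\notin D$, the family is $t$-intersecting for some $t\ge1$, and spreadness shows that almost all its members agree on the same $t$ points. The errors are summable, so $c_k$ is bounded and almost decreasing (Section~\ref{sec:kernel}).
\item \emph{The gaps are equal.} If $c_k$ is not small, a typical member of an optimal family carries a closure operation like that of a matroid. Together with the bound on the gaps, this forces $D$ to be an arithmetic progression, apart from a bounded initial segment (Section~\ref{sec:gaps}).
\item \emph{The exact bound.} For such $D$ we remove the error terms from the first step. We then find values of $k$ at which the recursion is almost lossless, and show that there the optimal families lie in wreath families (Section~\ref{sec:exact}).
\end{enumerate}

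\noindent\textbf{Related work.}
The scheme of alternately averaging and finding a common intersection goes back to Deza, Erd\H{o}s and Frankl~\cite{DEF}. Lemma~\ref{lem:core} is a two-step instance of the spread approximation method of Kupavskii and Zakharov~\cite{KZ}; the fact that spread families cannot be cross-intersecting is also central in~\cite{KLS}. Section~\ref{sec:gaps} is an approximate form of the counting of flats in perfect matroid designs and permutation geometries (see~\cite{CD}).

\subsection{Open problems}

We have not tried to estimate $n_0(g)$, and our argument would give a very large value.

\begin{question}
Is there $\epsilon>0$ such that Blichfeldt's bound holds for all large $n$, all $g\le n^{\epsilon}$ and all $g$-dense $L$?
\end{question}

We also do not know whether the case $m=2$ of Corollary~\ref{cor:CDF} holds for every even $n$.

\section{Preliminaries}

\subsection{Definitions and notations}

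Elements of $[k]^2$ are \emph{cells}, and rows and columns are \emph{lines}. A \emph{partial permutation} is a set of cells with at most one cell on each line. We write $X+x$ for $X\cup\{x\}$. The \emph{distance} between $\sigma,\tau\in S_k$ is $k-|\sigma\cap\tau|$.

Fix $g\ge2$. Throughout the paper, $D\subset\{2,3,\ldots\}$ is an infinite set that contains one of any $g$ consecutive positive integers. A \emph{$D$-family} is a family of permutations in which all distances between distinct members lie in $D$. Let $M(k)$ be the maximum size of a $D$-family in $S_k$, with $M(0)=1$, and put
\[
f(k)=\prod_{d\in D,\ d\le k}d,\qquad c_k=\frac{M(k)}{f(k)}.
\]
The function $M$ is non-decreasing, since we may add a common fixed point. In Sections~\ref{sec:kernel} and~\ref{sec:gaps}, all thresholds and asymptotic estimates depend on $g$ only, and not on $D$.

\subsection{Restrictions}

For a family of sets $F$ and a set $X$, let
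\[
F[X]=\{\sigma\in F:X\subset\sigma\},\qquad F(X)=\{\sigma\setminus X:\sigma\in F[X]\}.
\]
For a single cell we write $F[x]$ and $F(x)$. Let $F\subset S_k$ be a $D$-family and let $X$ be a partial permutation. Deleting the lines that meet $X$ turns $F(X)$ into a $D$-family in $S_{k-|X|}$. Thus $|F[X]|\le M(k-|X|)$. Summing over the cells of a row gives $M(k)\le kM(k-1)$, and so
\begin{equation}\label{eq:average}
c_k\le c_{k-1}\qquad\text{for all }k\in D.
\end{equation}
If $d$ is the largest element of $D\cap[k]$, then $k-d<g$, $f(k)=f(d)$, and every $D$-family in $S_k$ is $(k-d)$-intersecting.

\subsection{Spreadness}

A non-empty family $F$ is \emph{$K$-spread} if $|F[X]|\le K^{-|X|}|F|$ for every set $X$. We use two immediate consequences of the definition. First, if $F\ne\emptyset$ and $S$ maximizes $K^{|S|}|F[S]|$, then $F(S)$ is $K$-spread and $|F|\le K^{|S|}|F[S]|$. Second, a subfamily that contains at least half of a $K$-spread family is $(K/2)$-spread.

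The following is a special case of the spread lemma of~\cite{ALWZ}, in the sharpened form found in~\cite{Tao} and~\cite[Theorem~4]{KZ}.

\begin{thm}\label{thm:spread}
There is an absolute constant $K_0$ with the following property. Let $k\ge2$, and let $F$ be a $(K_0\log k)$-spread family of subsets of a finite set $\Omega$, each of size at most $k$. Then a uniformly random subset of $\Omega$ contains a member of $F$ with probability at least $3/4$.
\end{thm}

Applying the theorem to a random set and to its complement, we see that for any two such families, some member of the first is disjoint from some member of the second.

\section{Blichfeldt's Bound Holds up to a Constant}\label{sec:kernel}

\subsection{The core lemma}

\begin{lem}\label{lem:core}
Let $0\le t\le h<k$, $k\ge2$ and $K\ge2\max\{h,K_0\log k\}$. Let $F$ be a $t$-intersecting family of $k$-element sets, and put $\Delta_j=\max_{|X|=j}|F[X]|$. If $|F|>\max_{j>t}K^j\Delta_j$, then there is a set $S$ of size $t$ such that
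\[
|F\setminus F[S]|\le\max_{j>h}K^j\Delta_j.
\]
\end{lem}

\begin{proof}
Choose $S$ to maximize $K^{|S|}|F[S]|$. Then $F(S)$ is $K$-spread, and the hypothesis gives $|S|\le t$.

We claim that if $F'\subset F$, $|S'|\le h$ and $F'(S')$ is $K$-spread, then $|S\cap S'|\ge t$. Discard the members of $F(S)$ that meet $S'$ and the members of $F'(S')$ that meet $S$. Each family loses at most a fraction $h/K\le\frac12$, so both remain $(K/2)$-spread. By Theorem~\ref{thm:spread}, they contain disjoint members. This gives $\sigma,\tau\in F$ with $\sigma\cap\tau=S\cap S'$, and proves the claim.

Taking $F'=F$ and $S'=S$, we get $|S|=t$. Now let $F'=F\setminus F[S]$, which we may assume to be non-empty, and choose $S'$ to maximize $K^{|S'|}|F'[S']|$. Since $S\not\subset S'$, the claim gives $|S'|>h$. As $|F'|\le K^{|S'|}\Delta_{|S'|}$, the lemma follows.
\end{proof}

\subsection{The approximate recursion}

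\begin{prop}\label{prop:approx}
There are $C$ and $k_0$, depending only on $g$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $c_k\le C$ for all $k$.
\item Let $d\in D$, $d\ge k_0$ and $0\le t<g$. If $F\subset S_{d+t}$ is a $t$-intersecting $D$-family with $|F|\ge d^{-2/3}f(d)$, then there is a set $S$ of $t$ cells with $|F\setminus F[S]|\le d^{-g-3}f(d)$.
\item $c_k\le c_j+j^{-1/2}$ whenever $k\ge j\ge k_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $C_k=\max_{j\le k}c_j$, and let $d\in D$ be large. For $1\le i\le d$, write $u=\lceil i/g\rceil$ and $q=\lceil d/g\rceil$. For $1\le v\le u$, the $v$-th largest element of $D\cap[d]$ is at least $d-(v-1)g$. This number exceeds $d-i$ and is at least $q-v+1$. Hence
\[
\frac{f(d)}{f(d-i)}\ge q(q-1)\cdots(q-u+1)\ge(q!)^{u/q}\ge\Big(\frac d{eg}\Big)^u.
\]
Let $0\le t<g$, let $F\subset S_{d+t}$ be a $t$-intersecting $D$-family, and take $K=\log^2d$. We have $\Delta_{t+i}\le M(d-i)\le C_df(d-i)$ and $t+i\le2gu$. Therefore
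\[
K^{t+i}\Delta_{t+i}\le C_df(d)\Big(\frac{egK^{2g}}d\Big)^u\le C_df(d)\,d^{-3u/4}.
\]
Lemma~\ref{lem:core}, with $h=t+2g(g+3)$, now shows that either $|F|\le C_dd^{-3/4}f(d)$, or there is a set $S$ of $t$ cells with
\begin{equation}\label{eq:remainder}
|F\setminus F[S]|\le C_dd^{-g-4}f(d).
\end{equation}

Let $k\notin D$ be large, let $d=\max(D\cap[k])$, and apply this to a largest $D$-family in $S_k$. Since $|F[S]|\le M(d)\le M(k-1)$ and $f(d)=f(k-1)=f(k)$, we obtain
\begin{equation}\label{eq:recursion}
c_k\le\max\big\{C_dd^{-3/4},\ c_{k-1}+C_dd^{-g-4}\big\}.
\end{equation}
By~\eqref{eq:average} and~\eqref{eq:recursion}, $C_k\le(1+k^{-2})C_{k-1}$ for all large $k$. For the remaining $k$ we use $C_k\le k!$. This proves~(a), and then~(b) follows from the dichotomy leading to~\eqref{eq:remainder}.

By~(a), \eqref{eq:average} and~\eqref{eq:recursion}, all large $k$ satisfy $c_k\le\max\{k^{-2/3},c_{k-1}+k^{-2}\}$. Iterating gives $c_k\le\max\{c_j,j^{-2/3}\}+\sum_{i>j}i^{-2}$, which implies~(c).
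\end{proof}

\section{Large Families Force Equal Gaps}\label{sec:gaps}

\begin{prop}\label{prop:gaps}
There is $k_1$, depending only on $g$, with the following property. If $k\in D$, $k\ge k_1$ and $c_k\ge\frac14$, then the three largest elements of $D\cap[k]$ form an arithmetic progression.
\end{prop}

Write the elements of $D\cap[k]$ as $k-\ell_0>k-\ell_1>\cdots$. Then $\ell_0=0$ and $\ell_{j+1}-\ell_j\le g$, and our goal is to show that $\ell_2=2\ell_1$. The idea is that $j$ typical cells of a member determine exactly $\ell_j$ of its cells. If a pair determined more than its two cells do separately, then $\ell_j$ would grow quadratically in $j$.

\subsection{Closures}

Fix a largest $D$-family $F\subset S_k$, and put
\[
\mu(X)=\frac{|F[X]|}{|F|},\qquad J=g+2,\qquad\epsilon=k^{-J-1}.
\]
As $\frac14\le c_k\le C$, we have $f(k-\ell_j)=\Theta(k^{-j}|F|)$ for $j\le J+1$. Hence, by Proposition~\ref{prop:approx}(a),
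\begin{equation}\label{eq:degree}
\mu(X)=O(k^{-j-1})\qquad\text{whenever }j\le J\text{ and }|X|>\ell_j.
\end{equation}
Call a set $U$ of $j\le J$ cells \emph{heavy} if $\mu(U)\ge k^{-j-1/2}$. Note that then $\epsilon=o(\mu(U))$. Call $U$ \emph{regular} if it is heavy and there is a set $\overline U\supset U$ with
\[
|\overline U|=\ell_j,\qquad\mu(U)-\mu(\overline U)\le j\epsilon.
\]
We fix one such $\overline U$ for each regular $U$. The empty set is regular.

\begin{lem}\label{lem:closure}
The following hold for large $k$.
\begin{enumerate}[label=(\alph*)]
\item If $U,V$ are regular and $U\subset\overline V$, then $\overline U\subset\overline V$.
\item If $U$ is regular, $|U|<J$, $x\notin\overline U$ and $U+x$ is heavy, then $U+x$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every member of $F[\overline V]$ contains $U$, and at most $J\epsilon|F|$ of them fail to contain $\overline U$. So
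\[
\mu(\overline U\cup\overline V)\ge\mu(V)-2J\epsilon\ge\tfrac12k^{-|V|-1/2}.
\]
By~\eqref{eq:degree}, $|\overline U\cup\overline V|\le\ell_{|V|}=|\overline V|$.

(b) Let $j=|U|$, $d=k-\ell_{j+1}$ and $t=\ell_{j+1}-\ell_j-1$. The family $G=F(\overline U+x)$ satisfies
\[
|G|\ge\big(\mu(U+x)-j\epsilon\big)|F|=\Omega\big(k^{-1/2}f(d)\big).
\]
It is a $D$-family in $S_{d+t}$, and it is $t$-intersecting because $d=\max(D\cap[d+t])$. Proposition~\ref{prop:approx}(b) gives a set $S$ of $t$ further cells with $|G\setminus G[S]|\le d^{-J-1}f(d)\le\epsilon|F|$. The set $\overline U\cup\{x\}\cup S$ has size $\ell_{j+1}$, and it shows that $U+x$ is regular.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gaps}}

Choose $\sigma\in F$ uniformly at random, and then choose distinct cells $x_1,\ldots,x_J\in\sigma$ uniformly at random. For $I\subset[J]$, let $U_I=\{x_i:i\in I\}$. If $|I|=j$, then $U_I$ equals a given set $U$ of $j$ cells with probability $\mu(U)/\binom kj$. There are at most $k^{2j}$ such sets, so
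\[
\Pr\big[\mu(U_I)<2k^{-j-1/2}\big]=O(k^{-1/2}).
\]
For $p\notin I$, the probability that $U_I$ is regular and $x_p\in\overline{U_I}$ is $O(1/k)$. Fix an outcome in which none of these boundedly many events occurs. By Lemma~\ref{lem:closure}(b) and induction on $|I|$, every $U_I$ is regular. The sets $Z_I=\overline{U_I}$ satisfy $|Z_I|=\ell_{|I|}$ and $x_p\notin Z_I$ for $p\notin I$. By Lemma~\ref{lem:closure}(a), they increase with $I$.

We claim that
\begin{equation}\label{eq:exchange}
Z_{I+p}\cap Z_{I'}=Z_I\qquad\text{whenever }I\subset I'\text{ and }p\in[J]\setminus I'.
\end{equation}
Suppose that $x$ belongs to the left-hand side but not to $Z_I$. Since $U_I+x\subset Z_{I+p}$, we have
\[
\mu(U_I+x)\ge\mu(U_{I+p})-J\epsilon\ge k^{-|I|-3/2}.
\]
So $U_I+x$ is heavy, and hence regular. By Lemma~\ref{lem:closure}(a), $\overline{U_I+x}$ is contained in both $Z_{I+p}$ and $Z_{I'}$. It has the same size as $Z_{I+p}$, so $x_p\in Z_{I+p}\subset Z_{I'}$. This contradiction proves~\eqref{eq:exchange}.

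For $1\le i<J$, let $P_i=Z_{\{i,J\}}\setminus(Z_{\{i\}}\cup Z_{\{J\}})$. We apply~\eqref{eq:exchange} three times. Since $Z_{\{i\}}\cap Z_{\{J\}}=\emptyset$, we have $|P_i|=\ell_2-2\ell_1$. Since $Z_{\{i,J\}}\cap Z_{\{i',J\}}=Z_{\{J\}}$ for $i\ne i'$, the sets $P_i$ are pairwise disjoint. Since $Z_{\{i,J\}}\cap Z_{[J-1]}=Z_{\{i\}}$, they all lie in $Z_{[J]}\setminus Z_{[J-1]}$. Therefore
\[
0\le(g+1)(\ell_2-2\ell_1)\le\ell_J-\ell_{J-1}\le g,
\]
and so $\ell_2=2\ell_1$. \qed

\section{The Exact Bound for Arithmetic Progressions}\label{sec:exact}

By Proposition~\ref{prop:approx}(c), the limit $c=\lim_{k\to\infty}c_k$ exists. In this section we fix $D$ and make two assumptions:
\begin{itemize}
\item all sufficiently large consecutive elements of $D$ differ by the same number $m\le g$;
\item $c>0$.
\end{itemize}
Thresholds and asymptotic estimates may now depend on $D$. For large $d\in D$ we have $f(d-1)=f(d-m)=f(d)/d$. Put
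\[
\eta=\frac1{10m},\qquad\delta=\frac1{40m}.
\]

\begin{prop}\label{prop:exact}
The set $D$ contains only finitely many numbers not divisible by $m$. Let $P$ be their product, with $P=1$ if there are none.
\begin{enumerate}[label=(\alph*)]
\item $D$ contains $jm$ for all $j\ge3$. If $m\ge2$, it also contains $2m$.
\item $c_k=1/P$ for all large $k$.
\item For large $d\in D$, every $D$-family in $S_d$ of size at least $(1-\delta/d)M(d)$ is contained in a wreath family with block size $m$.
\end{enumerate}
\end{prop}

\subsection{Removing the error term}

We first show that for an almost optimal family, Proposition~\ref{prop:approx}(b) holds with no exceptional members.

\begin{lem}\label{lem:kernel}
Let $d\in D$ be large and let $0\le t<g$. If $F\subset S_{d+t}$ is a $t$-intersecting $D$-family with $|F|\ge(1-\eta/3)cf(d)$, then there are $t$ cells that belong to all members of $F$.
\end{lem}

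\begin{proof}
\textbf{Step 1: Avoiding a partial permutation costs a constant factor.}
For $d\in D$ and $0\le s\le d$, let $\phi(d,s)$ be the maximum of $c/2$ and of the ratios $|H|/f(d)$, where $H\subset S_d$ ranges over the $D$-families whose members are all disjoint from one partial permutation of size $s$.

Let $d\in D$ be large, let $H\subset S_d$ be any $D$-family, and let $\rho$ be a partial permutation with $|\rho|\ge s\ge2m$. We claim that if no member of $H[x]$ meets $\rho\setminus\{x\}$, then
\begin{equation}\label{eq:link}
|H[x]|\le\big(\phi(d-m,s-2m)+d^{-2}\big)\frac{f(d)}d.
\end{equation}
We may assume that $|H[x]|>\frac c2f(d-m)$. The family $H(x)\subset S_{d-1}$ is $(m-1)$-intersecting. By Proposition~\ref{prop:approx}(b), there is a partial permutation $X\ni x$ of size $m$ with $|H[x]|\le|H[X]|+d^{-2}f(d-m)$. At least $s-2m$ cells of $\rho$ lie off the lines of $X$, and the members of $H(X)$ avoid these cells. This proves~\eqref{eq:link}.

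If all members of $H$ avoid $\rho$, choose a cell of $\rho$ and sum~\eqref{eq:link} over the other $d-1$ cells of its row. Since $\phi\ge c/2$, for large $d$ this gives
\[
\phi(d,s)\le\max\Big\{\frac c2,\ \Big(1-\frac1{2d}\Big)\phi(d-m,s-2m)\Big\}.
\]
For $s\ge d/2$, we apply this inequality $\lfloor d/(4m)\rfloor$ times. We end at some $d'\ge3d/4$, where $\phi(d',\cdot)\le\max\{c/2,c_{d'}\}=c+o(1)$. Hence, for large $d\in D$,
\begin{equation}\label{eq:avoid}
\phi(d,s)\le\big(e^{-1/(8m)}+o(1)\big)c\le(1-\eta)c\qquad\text{whenever }s\ge d/2.
\end{equation}

\noindent\textbf{Step 2: There are no exceptional members.}
Let $S$ be the set given by Proposition~\ref{prop:approx}(b) for $F$, and let $G=F(S)\subset S_d$. Then
\begin{equation}\label{eq:G-large}
|G|\ge(1-\eta/3-o(1))cf(d).
\end{equation}
Suppose that some $\tau\in F$ does not contain $S$. Let $\rho$ consist of the cells of $\tau$ that lie off the lines of $S$, so that $d-t\le|\rho|\le d$. Since $F$ is $t$-intersecting, every member of $G$ meets $\rho$. Writing $G_x=\{\sigma\in G:\sigma\cap\rho=\{x\}\}$, we get
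\[
2|G|\le\sum_{x\in\rho}\big(|G[x]|+|G_x|\big),
\]
because each member of $G$ is counted at least twice on the right. We have $|G[x]|\le M(d-1)=(c+o(1))f(d)/d$. By~\eqref{eq:link} for $H=G_x$ and~\eqref{eq:avoid}, we also have $|G_x|\le(1-\eta+o(1))cf(d)/d$. Thus $|G|\le(1-\eta/2+o(1))cf(d)$, which contradicts~\eqref{eq:G-large}.
\end{proof}

Let $k\notin D$ be large and let $d=\max(D\cap[k])$. A largest $D$-family in $S_k$ has size $(c+o(1))f(d)$, so Lemma~\ref{lem:kernel} gives $M(k)=M(d)$. Together with~\eqref{eq:average}, this shows that \emph{the sequence $c_k$ is eventually non-increasing}. It also shows that for large $d\in D$,
\begin{equation}\label{eq:exact-recursion}
M(d-1)=M(d-m),\qquad M(d)\le d\,M(d-m).
\end{equation}

\subsection{Atoms and blocks}

Suppose that $[d]^2$ is partitioned into partial permutations of size $m$, which we call \emph{atoms}. Then every line meets exactly $d$ atoms. The \emph{cross} of an atom is the union of the $2m$ lines that meet it. An atom $\alpha$ is \emph{clean} if every atom is either contained in the cross of $\alpha$ or disjoint from this cross.

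\begin{lem}\label{lem:atoms}
Let $d\in D$ be large, and let $F\subset S_d$ be a $D$-family with
\begin{equation}\label{eq:tight}
|F|\ge(d-\delta)(d-m)M(d-2m).
\end{equation}
Then $[d]^2$ can be partitioned into atoms so that every member of $F$ is a union of atoms, and every line meets at least $d/2$ clean atoms.
\end{lem}

\begin{proof}
By~\eqref{eq:exact-recursion}, $|F|\ge(d-\delta)M(d-m)$, and $|F[x]|\le M(d-m)$ for each cell $x$. The numbers $|F[x]|$ sum to $|F|$ along each row. Hence \emph{every} cell satisfies
\[
|F[x]|\ge(1-\delta)M(d-m)\ge(1-\delta)cf(d-m).
\]
Let $\alpha(x)$ be the intersection of all members of $F[x]$. Since $\delta<\eta/3$, Lemma~\ref{lem:kernel} applies to $F(x)$ and gives $|\alpha(x)|\ge m$. As $M(d-m-1)=o(f(d-m))$, we must have $|\alpha(x)|=m$. If $y\in\alpha(x)$, then $F[x]\subset F[y]$, so $\alpha(y)\subset\alpha(x)$, and the two sets are equal. Thus the sets $\alpha(x)$ partition $[d]^2$ into atoms, and each member of $F$ is a union of them.

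Every atom $\alpha$ satisfies $|F[\alpha]|\le M(d-m)\le(d-m)M(d-2m)$. Suppose that $\alpha$ is not clean. Then some atom $\beta\ne\alpha$ has a cell in the cross of $\alpha$ and a cell $y$ outside it. No permutation contains both $\alpha$ and $\beta$, so no member of $F(\alpha)\subset S_{d-m}$ contains $y$. Summing over the other cells in the row of $y$, we get
\[
|F[\alpha]|\le(d-m-1)M(d-m-1)=(d-m-1)M(d-2m).
\]
So if a line meets $b$ atoms that are not clean, then $|F|\le(d(d-m)-b)M(d-2m)$. By~\eqref{eq:tight}, $b\le\delta(d-m)\le d/2$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $d>6m^2$, and let $[d]^2$ be partitioned into atoms so that every line meets at least $d/2$ clean atoms. Then $m$ divides $d$, and the permutations that are unions of atoms form a wreath family with block size $m$.
\end{lem}

\begin{proof}
For a line $v$, let $N(v)$ be the set of clean atoms that meet $v$. Let $Q(v)$ be the set of lines that meet every atom of $N(v)$. Then $|N(v)|>3m^2$ and $v\in Q(v)$. Also, $Q(v)$ contains at most $m$ rows and at most $m$ columns.

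We first show that $|Q(v)|=m$. If $|Q(v)|>m$, then every atom of $N(v)$ has a cell both of whose lines are in $Q(v)$. This is impossible, since there are at most $m^2$ such cells and the atoms are disjoint. For the reverse inequality, let $Y$ be the union of all atoms that meet $v$. Then $|Y|=md$, and $Y$ lies in the cross of every atom of $N(v)$. A line outside $Q(v)$ misses some atom of $N(v)$, so it contains at most $m$ cells of $Y$. Covering $Y$ by the $2m$ lines of one atom of $N(v)$, we get $md\le|Q(v)|d+2m^2$. Hence $|Q(v)|\ge m$.

If $w\in Q(v)$, then $N(v)\subset N(w)$, so $Q(w)\subset Q(v)$, and the two sets are equal. Thus the sets $Q(v)$ partition the lines into classes of size $m$. By the definition of $Q$, the lines of a clean atom form two classes.

Now let $\beta$ be any atom that meets $v$, and let $y\in\beta$ have lines $w,w'$. We claim that $w$ or $w'$ belongs to $Q(v)$. Every atom of $N(v)$ has $y$ in its cross, so it meets $w$ or $w'$. If the claim fails, its set of lines is therefore $Q(v)\cup Q(w)$ or $Q(v)\cup Q(w')$. This leaves at most $3m$ possibilities for its cell on $v$, which contradicts $|N(v)|>3m^2$.

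So each of the $m$ cells of $\beta$ lies on a line of $Q(v)$. Different cells of $\beta$ have different lines, and $|Q(v)|=m$. Hence $\beta$ meets all lines of $Q(v)$, and no cell of $\beta$ has both its lines in $Q(v)$. As every cell lies in an atom, no class contains both a row and a column. It follows that every atom is a bijection between a class of rows and a class of columns. The atoms partition $[d]^2$, so each such pair of classes carries exactly $m$ disjoint atoms, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}

A largest $D$-family in $S_d$ satisfies~\eqref{eq:tight} exactly when
\begin{equation}\label{eq:good}
c_d\ge\Big(1-\frac\delta d\Big)c_{d-2m}.
\end{equation}
This holds for infinitely many $d\in D$. Otherwise we would have $c=0$, because $\sum1/d$ diverges along every arithmetic progression.

Let $d\in D$ be large and satisfy~\eqref{eq:good}, and let $F\subset S_d$ be a largest $D$-family. By Lemmas~\ref{lem:atoms} and~\ref{lem:blocks}, $d=rm$ for some $r$, and $F$ lies in a wreath family $W$ with block size $m$. In particular, $D$ differs from $\{m,2m,\ldots\}$ in finitely many elements. So $|F|/|W|=c_df(d)/(m^rr!)$ is bounded below by a positive constant independent of $d$.

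Label the atoms between each pair of blocks by the elements of $\mathbb Z_m$. This identifies $W$ with $S_r\times\mathbb Z_m^r$. The distance between $(\pi,z)$ and $(\pi',z')$ is
\[
m\cdot|\{i\in[r]:(\pi(i),z_i)\ne(\pi'(i),z'_i)\}|.
\]
The maps $(\pi,z)\mapsto(\pi_0\pi,z+z_0)$ form a transitive group of isometries of $W$.

\medskip\noindent\textbf{Proof of (a).}
Let $jm$ be one of the numbers listed in~(a). For any $q$ and all large $r$, the family $W$ contains $q$ members at pairwise distance $jm$:
\begin{itemize}
\item for $j=2$ and $m\ge2$, take $\pi=\mathrm{id}$ and let $z$ range over $q$ unit vectors;
\item for $j=2u\ge4$, take $z=0$ and let $\pi$ range over $q$ disjoint $u$-cycles;
\item for $j=2u+1\ge3$, take $z=0$ and let $\pi$ range over $q$ cycles of length $u+1$ that pass through the point $1$ and are otherwise disjoint.
\end{itemize}
If $jm\notin D$, every isometric image of this set contains at most one member of $F$. Averaging over the group gives $|F|\le|W|/q$, which is false for large $q$.

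\medskip\noindent\textbf{Proof of (b).}
Let $d_0=\max\{m,2\}$. By~(a), this is the only multiple of $m$ in $\{2,3,\ldots\}$ that can be missing from $D$. We check that the largest $D$-family inside $W$ has size $f(d)/P$.

If $d_0\in D$, then $W$ itself is a $D$-family, and $f(d)/P=|W|$. If $d_0\notin D$, then $f(d)/P=|W|/d_0$. In this case $W$ splits into sets of $d_0$ members at pairwise distance $d_0$: for $m\ge2$ vary $z_1$, and for $m=1$ pair $\pi$ with $\pi\circ(1\,2)$. So a $D$-family inside $W$ has size at most $|W|/d_0$. This size is attained by $\{(\pi,z):\sum_iz_i=0\}$ for $m\ge2$, and by the alternating group for $m=1$.

Hence $c_d=1/P$ for infinitely many $d$. Since $c_k$ is eventually non-increasing, $c_k=1/P$ for all large $k$.

\medskip\noindent\textbf{Proof of (c).}
By~(b), $M(d)=d(d-m)M(d-2m)$ for all large $d\in D$. The hypothesis of~(c) is therefore the same as~\eqref{eq:tight}, and Lemmas~\ref{lem:atoms} and~\ref{lem:blocks} apply. \qed

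\section{Proof of the Main Theorem}\label{sec:main}

We prove Theorems~\ref{thm:main} and~\ref{thm:stability} together. If $L$ is standard, then the families in the proof of Proposition~\ref{prop:exact}(b), with $\min L$ common fixed points added, are $L$-intersecting and have size $B(n,L)$.

Now let $n$ be large in terms of $g$, let $L$ be $g$-dense, and let $F\subset S_n$ be an $L$-intersecting family with $|F|>\frac12B(n,L)$. We must show that $L$ is standard and that $|F|\le B(n,L)$. Put $t=\min L<g$ and $d=n-t$.

\medskip\noindent\textbf{Step 1: Reduction to finitely many sets of distances.}
Let
\[
D=\{n-\ell:\ell\in L\}\cup\{n+1,n+2,\ldots\}.
\]
This set contains one of any $g$ consecutive positive integers, and it satisfies $c_n>\frac12$. Put $k_2=\max\{k_0,k_1,16\}$. By Proposition~\ref{prop:approx}(c), $c_k\ge\frac14$ for all $k_2\le k\le n$. By Proposition~\ref{prop:gaps}, the elements of $D$ between $k_2$ and $n$ form an arithmetic progression. Its last term is $d$, and we denote its difference by $m\le g$. Let
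\[
D^*=(D\cap[d])\cup\{d+m,d+2m,\ldots\}.
\]
This set also contains one of any $g$ consecutive positive integers. It is determined by $m$ and by $D\cap[k_2+g]$, so it belongs to a finite collection that depends only on $g$. We may therefore assume that $d$ exceeds the thresholds of Section~\ref{sec:exact} for every set in the collection with $c>0$, and that $c_d<\frac14$ for every set in the collection with $c=0$.

\medskip\noindent\textbf{Step 2: Applying the exact bound.}
From now on, all notation refers to $D^*$. The value of $c_d$ is unchanged, so $c_d\ge\frac14$, and hence $c>0$. Moreover, $f(d)=B(n,L)$, and $F\subset S_{d+t}$ is a $t$-intersecting $D^*$-family. By Proposition~\ref{prop:exact}(b),
\[
M(d)=cf(d)=\frac{B(n,L)}P.
\]
By Lemma~\ref{lem:kernel}, either $|F|<(1-\eta/3)M(d)$, or $F=F[S]$ for a set $S$ of $t$ cells. In both cases $|F|\le B(n,L)/P$. Since $|F|>\frac12B(n,L)$, we have $P=1$. So all elements of $D^*$ are multiples of $m$, and Proposition~\ref{prop:exact}(a) shows that $L$ is standard with step $m$. This proves Theorem~\ref{thm:main}.

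Under the hypothesis of Theorem~\ref{thm:stability}, we have $|F|\ge(1-\delta/d)M(d)$. Hence $F=F[S]$, and Proposition~\ref{prop:exact}(c) shows that $F(S)$ lies in a wreath family with block size $m$. This proves Theorem~\ref{thm:stability}. Corollary~\ref{cor:CDF} is the case $\{n-\ell:\ell\in L\}=\{m,2m,\ldots,rm\}$ of the two theorems. \qed

\medskip\noindent\textbf{The extremal families.}
Let $L$ be standard with parameters $m,a,r$. In the setting of Theorem~\ref{thm:main}, the $L$-intersecting families of size $B(n,L)$ are exactly those obtained by adding $\min L$ common cells to one of the following.
\begin{enumerate}
\item For $m\ge2$, $a=1$, and for $m=1$, $a=2$: a wreath family with block size $m$.
\item For $m\ge2$, $a=2$: a subset $\{(\pi,z):\pi\in S_r,\ z\in E_\pi\}$ of such a wreath family, where each $E_\pi\subset\mathbb Z_m^r$ consists of $m^{r-1}$ vectors, no two of which differ in exactly one coordinate.
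\item For $m=1$, $a=3$: the alternating group $A_r$ or its complement.
\end{enumerate}
The first two items follow directly from Theorem~\ref{thm:stability} and the proof of Proposition~\ref{prop:exact}(b). For the third, note that the Cayley graph of $S_r$ generated by the transpositions is connected, regular and bipartite. An independent set that contains half of its vertices must therefore be one of its two sides.

\end{document}
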